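\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\Id{\mathrm{Id}}

\title[Transverse foliations on the torus]
{Transverse foliations on the torus $\T^2$: a short proof of the
Bonatti--Zhang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti and Zhang proved that any two transverse $C^1$ foliations $\cF,\cG$ of
$\T^2$ admit a homotopically non-trivial loop of diffeomorphisms $\Phi_t$ with
$\Phi_t(\cF)\pitchfork\cG$ for all $t$, and they found all the homotopy classes
of such loops. We give a short proof of the complete result which uses no normal
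form for the pair. By intersecting lifted leaves we obtain a diffeomorphism which
is isotopic to the identity along the leaves of $\cF$, and also along the leaves
of $\cG$. The loop is the difference of these two isotopies.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Bonatti, Parwani and Potrie \cite{BPP} obtained a new partially hyperbolic
diffeomorphism by composing a large time of a particular Anosov flow with a Dehn
twist. Bonatti and Zhang \cite{BZ} extended the construction to all
non-transitive Anosov flows on closed oriented $3$-manifolds, by means of a
theorem on pairs of foliations of the torus. Our purpose is to give a simpler
proof of that theorem. We state it first, and then recall the application.

\subsection{Loops preserving transversality on $\T^2$}

Foliations of $\T^2=\R^2/\Z^2$ are non-singular, one-dimensional and given by a
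$C^1$ atlas. They need not be orientable.

Let $\cF,\cG$ be transverse foliations. An \emph{admissible loop} is a continuous
path $\{\Phi_t\}_{t\in[0,1]}$ in $\operatorname{Diff}^1(\T^2)$ such that
\begin{itemize}
\item $\Phi_0=\Phi_1=\Id$;
\item $\Phi_t(\cF)$ is transverse to $\cG$ for all $t$.
\end{itemize}
Its \emph{class} is the element of $\pi_1(\T^2)=\Z^2$ represented by the curve
$t\mapsto\Phi_t(x)$. It does not depend on $x$.

\begin{mainthm}[Bonatti--Zhang]\label{t.main}
Every pair of transverse $C^1$ foliations of $\T^2$ has an admissible loop of
non-zero class.
\end{mainthm}

Theorem~\ref{t.main} is contained in the next statement, which gathers
Theorems~1.2 and~1.3 of \cite{BZ}.

\begin{definition}
The foliations $\cF$ and $\cG$ have \emph{parallel compact leaves} if some class
$\alpha\in\Z^2$ is represented by a compact leaf of each of them. We put
$G_{\cF,\cG}=\Z\alpha$ in that case, and $G_{\cF,\cG}=\Z^2$ otherwise.
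\end{definition}

\begin{theorem}[Bonatti--Zhang]\label{t.classes}
For any transverse $C^1$ foliations $\cF,\cG$ of $\T^2$, the set of classes of
admissible loops is the non-trivial group $G_{\cF,\cG}$.
\end{theorem}

The proof in \cite[Sections 3--6]{BZ} builds coordinates in which the loop
consists of translations. Without parallel compact leaves, it finds a common
complete transversal, deforms the foliations, and applies Herman's linearization
theorem to an auxiliary foliation with diophantine rotation number. With parallel
compact leaves, it cuts the torus into annuli carrying six types of normal forms.
These results are used in \cite{BGHP,Ru}. We know of no other proof of
Theorem~\ref{t.classes}.

Our proof starts from the following remark: if $f$ preserves $\cF$ and $g$
preserves $\cG$, then $g^{-1}f(\cF)=g^{-1}(\cF)$ is transverse to
$g^{-1}(\cG)=\cG$. For $\alpha\in G_{\cF,\cG}$ and $p\in\R^2$, let $h_\alpha(p)$
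be the point where the lifted $\cF$-leaf of $p$ meets the lifted $\cG$-leaf of
$p+\alpha$. Then $h_\alpha$ moves points along $\cF$, and $h_\alpha-\alpha$ moves
points along $\cG$. We join the identity to these maps by leafwise isotopies
$f_t$ and $g_t$, and the loop is $g_t^{-1}f_t$.

The main point is that the two leaves do meet. A separation argument
(Lemma~\ref{l.key}) shows that it is enough to check this at one point of each
limit set of $\cG$. The construction is the same with or without parallel compact
leaves, and it relies only on the two classical statements of
Section~\ref{s.prelim}. It does not recover the normal forms of \cite{BZ}.

Two ingredients have precedents. Defining a map by intersecting leaves, and then
interpolating along the leaves, is done in \cite[Proposition 4.1]{BZ}, for two
foliations of a strip which have the same holonomy and are transverse to a third
one. Maps acting separately on the two leaf spaces are familiar as conformal maps
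of Lorentz surfaces in null coordinates; see for instance \cite{Ki}.

\subsection{Dehn twists and partially hyperbolic diffeomorphisms}

Let $T$ be a torus embedded in an oriented $3$-manifold. A \emph{Dehn twist along
$T$ directed by $u\in\pi_1(T)$} is a diffeomorphism supported inside a collar
$T\times[0,1]$, where it has the form $(x,s)\mapsto(\varphi_s(x),s)$ for a smooth
loop $\{\varphi_s\}$ of class $u$.

The weak stable and weak unstable foliations of a smooth Anosov flow on a closed
$3$-manifold are $C^1$. They induce transverse $C^1$ foliations $\cF^s_T,\cF^u_T$
on any torus $T$ transverse to the flow.

\begin{mainthm}[Bonatti--Zhang]\label{t.Anosov}
Let $X$ be a smooth Anosov vector field on a closed oriented $3$-manifold. Let
$T_1,\dots,T_k$ be disjoint embedded tori, transverse to $X$, whose union meets
each orbit at most once. Given $u_i\in G_{\cF^s_{T_i},\cF^u_{T_i}}$, there are
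$N>0$ and Dehn twists $\Psi_i$ along $T_i$ directed by $u_i$, with disjoint
supports, such that $f=\Psi_1\circ\dots\circ\Psi_k\circ X_N$ is absolutely
partially hyperbolic and robustly dynamically coherent, and its center stable and
center unstable foliations are plaque expansive.
\end{mainthm}

The deduction of Theorem~\ref{t.Anosov} from Theorem~\ref{t.classes} follows
\cite{BPP,BZ} and is not new. We include it in Section~\ref{s.Anosov} for
completeness.

\section{Preliminary: foliations of the plane and of the torus}\label{s.prelim}

For a foliation $\cE$ of $\T^2$, we write $\tilde\cE$ for its lift to $\R^2$ and
$\tilde\cE_p$ for the leaf through $p\in\R^2$. Thus
$\tilde\cE_{p+\gamma}=\tilde\cE_p+\gamma$ for $\gamma\in\Z^2$. The first statement
belongs to Poincar\'e--Bendixson theory; see \cite{HR}.

\begin{theorem}\label{t.plane}
Each leaf of a $C^1$ foliation of $\R^2$ is a properly embedded line, and so
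divides the plane into two sides. An arc transverse to the foliation meets each
leaf at most once.
\end{theorem}

The \emph{limit set} of a half-leaf of $\tilde\cE$ is the set of points of $\T^2$
on which its projection accumulates as one goes to infinity along the half-leaf.
The second statement goes back to Poincar\'e and Kneser \cite{Kn}; see
\cite[Chapter I, Section 4]{HH} and, for circle homeomorphisms,
\cite[Chapter 11]{KH}.

\begin{theorem}\label{t.torus}
Let $\cE$ be a $C^1$ foliation of $\T^2$.
\begin{enumerate}
\item If $\cE$ has compact leaves, they all represent the same primitive element
of $\Z^2$, up to sign. The limit set of every half-leaf is a compact leaf.
\item Otherwise, $\cE$ is topologically conjugate to the suspension of a circle
homeomorphism with irrational rotation number. In particular, all half-leaves
have the same limit set, which is a non-empty union of leaves, and no leaf of
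$\tilde\cE$ stays at bounded distance from a line of rational direction.
\end{enumerate}
\end{theorem}

\section{Construction of the loop: proof of Theorem~\ref{t.classes}}

We fix two transverse $C^1$ foliations $\cF$ and $\cG$ of $\T^2$.

\begin{definition}
A $C^1$ diffeomorphism of $\R^2$ \emph{slides along} a foliation $\cE$ of $\T^2$
if it commutes with the integer translations and maps each leaf of $\tilde\cE$ to
itself.
\end{definition}

The following two propositions are proved in Sections~\ref{s.meet}
and~\ref{s.slide}. We first show that they imply the theorem.

\begin{proposition}\label{p.meet}
Let $\alpha\in G_{\cF,\cG}$. For every $p\in\R^2$, the leaves $\tilde\cF_p$ and
$\tilde\cG_{p+\alpha}$ meet at a single point $h_\alpha(p)$. The map $h_\alpha$
is a $C^1$ diffeomorphism of $\R^2$ commuting with the integer translations.
\end{proposition}

\begin{proposition}\label{p.slide}
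If $h$ slides along $\cE$, there is a $C^1$-continuous path from $\Id$ to $h$ of
diffeomorphisms sliding along $\cE$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.classes}]
The group $G_{\cF,\cG}$ is non-trivial by Theorem~\ref{t.torus}(1). Let
$\alpha\in G_{\cF,\cG}$. Since $h_\alpha(p)\in\tilde\cF_p$ and
$h_\alpha(p)-\alpha\in\tilde\cG_p$, Proposition~\ref{p.slide} provides
\begin{itemize}
\item a path $f_t$ from $\Id$ to $h_\alpha$, sliding along $\cF$;
\item a path $g_t$ from $\Id$ to $h_\alpha-\alpha$, sliding along $\cG$.
\end{itemize}
Put $\tilde\Phi_t=g_t^{-1}\circ f_t$. The foliation
$\tilde\Phi_t(\tilde\cF)=g_t^{-1}(\tilde\cF)$ is transverse to
$g_t^{-1}(\tilde\cG)=\tilde\cG$. Moreover $\tilde\Phi_0=\Id$, and
$\tilde\Phi_1(p)=p+\alpha$ because $g_1(p+\alpha)=h_\alpha(p)=f_1(p)$. Hence
$\tilde\Phi_t$ projects to an admissible loop of class $\alpha$.

The converse is the easy direction, and we argue as in \cite{BZ}. We may assume
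that $G_{\cF,\cG}=\Z\alpha$. Then some leaves $L$ of $\tilde\cF$ and $\Lambda$ of
$\tilde\cG$ are invariant under the translation by $\alpha$. Take an admissible
loop of class $\beta$, extend it periodically to $t\in\R$, and lift it so that
$\tilde\Phi_0=\Id$. The set $\tilde\Phi_t(L)\cap\Lambda$ is $\alpha$-invariant and
has at most one point, so it is empty. Thus, for $p\in L$, the points
$\tilde\Phi_n(p)=p+n\beta$, $n\in\Z$, all lie on the same side of $\Lambda$. But
$\Lambda$ is contained in a strip parallel to $\alpha$, and it separates the two
half-planes outside this strip. So $\beta$ is parallel to $\alpha$, and
$\beta\in\Z\alpha$ because $\alpha$ is primitive.
\end{proof}

\section{Intersections of lifted leaves: proof of Proposition~\ref{p.meet}}
\label{s.meet}

\subsection{From the limit sets to the whole plane}

For any $\alpha\in\Z^2$, let
$$U_\alpha=\{p\in\R^2:\ \tilde\cF_p\cap\tilde\cG_{p+\alpha}\neq\emptyset\}.$$
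For $p\in U_\alpha$, the intersection is a single point $h_\alpha(p)$ by
Theorem~\ref{t.plane}. The set $U_\alpha$ is $\Z^2$-invariant, and $h_\alpha$
commutes with the integer translations.

\begin{lemma}\label{l.open}
The set $U_\alpha$ is open, and $h_\alpha\colon U_\alpha\to U_{-\alpha}$ is a
$C^1$ diffeomorphism with inverse $h_{-\alpha}$.
\end{lemma}

\begin{proof}
Let $q=h_\alpha(p)$. Then $\tilde\cF_q=\tilde\cF_p$ and
$\tilde\cG_{q-\alpha}=\tilde\cG_p$, so $h_{-\alpha}(q)=p$.

Take $C^1$ coordinates $(x,y)$ near $q$ in which $\tilde\cF$ is horizontal and
$\tilde\cG$ is vertical. The holonomy of $\tilde\cF$ carries $y$ to a $C^1$
function $\bar y$ near $p$. The holonomy of $\tilde\cG$ carries $x$ to a $C^1$
function $\bar x$ near $p+\alpha$. For $p'$ close to $p$, the point with
coordinates $(\bar x(p'+\alpha),\bar y(p'))$ lies on both $\tilde\cF_{p'}$ and
$\tilde\cG_{p'+\alpha}$, and it is a $C^1$ function of $p'$.
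\end{proof}

\begin{lemma}\label{l.key}
If the projection of $U_\alpha$ to $\T^2$ meets the limit set of every half-leaf
of $\tilde\cG$, then $U_\alpha=\R^2$.
\end{lemma}

\begin{proof}
Let $p\in\R^2$. Since $U_\alpha$ is open and $\Z^2$-invariant, it contains a point
in each of the two components of $\tilde\cG_p\setminus\{p\}$. Call these points
$q$ and $q'$. By Theorem~\ref{t.plane} they lie on opposite sides of
$\tilde\cF_p$, and hence so do the leaves $\tilde\cF_q$ and $\tilde\cF_{q'}$. Both
leaves meet the connected set
$\tilde\cG_{q+\alpha}=\tilde\cG_{q'+\alpha}=\tilde\cG_{p+\alpha}$. This set must
therefore meet $\tilde\cF_p$.
\end{proof}

\subsection{The translations which preserve intersections}

Let $H$ be the set of $\alpha\in\Z^2$ such that, for all leaves $L$ of $\tilde\cF$
and $\Lambda$ of $\tilde\cG$,
$$L\cap\Lambda\neq\emptyset\iff L\cap(\Lambda+\alpha)\neq\emptyset.$$
This is a subgroup of $\Z^2$, and $\alpha\in H$ if and only if
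$U_\alpha=U_{-\alpha}=\R^2$. Exchanging $\cF$ and $\cG$ does not change $H$, since
$L$ meets $\Lambda+\alpha$ exactly when $L-\alpha$ meets $\Lambda$. So the next
lemma also holds with $\cF$ in place of $\cG$.

\begin{lemma}\label{l.H}
If $\cG$ has a compact leaf of class $\alpha$, then $\alpha\in H$. If $\cG$ has no
compact leaf, then $H$ has rank $2$.
\end{lemma}

\begin{proof}
In the first case, any point $p$ above a compact leaf of $\cG$ satisfies
$\tilde\cG_{p\pm\alpha}=\tilde\cG_p$, so $p\in U_\alpha\cap U_{-\alpha}$. As every
limit set is a compact leaf, Lemma~\ref{l.key} gives $\alpha\in H$.

In the second case, let $\Lambda$ be a leaf of $\tilde\cG$ which projects into the
common limit set of all half-leaves. By transversality and compactness, there is
$\varepsilon>0$ such that $\tilde\cF_a$ meets $\tilde\cG_b$ whenever
$|a-b|<\varepsilon$. Suppose that $p,q\in\Lambda$ and $\alpha\in\Z^2$ satisfy
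$|q-p-\alpha|<\varepsilon$. Then $\tilde\cF_q$ meets
$\tilde\cG_{p+\alpha}=\tilde\cG_{q+\alpha}$, so $q\in U_\alpha$. Likewise
$p\in U_{-\alpha}$. By Lemma~\ref{l.key}, $\alpha\in H$.

Now choose $p_1,\dots,p_m\in\Lambda$ whose projections are $\varepsilon$-dense in
the projection of $\Lambda$. Each $q\in\Lambda$ satisfies
$|q-p_i-\alpha|<\varepsilon$ for some $i$ and some $\alpha\in\Z^2$, and we have
just seen that this $\alpha$ belongs to $H$. Thus $\Lambda$ stays at bounded
distance from $H$. By Theorem~\ref{t.torus}(2), $H$ is not contained in a line of
rational direction.
\end{proof}

\begin{lemma}\label{l.rank}
If $H$ has rank $2$, then every leaf of $\tilde\cF$ meets every leaf of
$\tilde\cG$. In particular $H=\Z^2$.
\end{lemma}

\begin{proof}
Fix a leaf $\Lambda$ of $\tilde\cG$, and let $S$ be the union of the leaves of
$\tilde\cF$ which meet $\Lambda$. The set $S$ is path connected and $H$-invariant.
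Choose $p\in S$, independent vectors $\alpha,\beta\in H$, and paths in $S$ from
$p$ to $p+\alpha$ and from $p$ to $p+\beta$. Translates of these two paths form a
closed curve $\Gamma_n\subset S$ which follows the boundary of the parallelogram
with vertices $p\pm n\alpha\pm n\beta$, within a distance independent of $n$.

Given $q\in\R^2$, the curve $\Gamma_n$ winds around $q$ for large $n$. The leaf
$\tilde\cF_q$ is unbounded, so it meets $\Gamma_n$. Hence $\tilde\cF_q\subset S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.meet}]
By Lemma~\ref{l.open}, it suffices to show that $G_{\cF,\cG}\subset H$. If $\cF$
and $\cG$ have parallel compact leaves, this is Lemma~\ref{l.H}. Otherwise, either
one of them has no compact leaf, or they have compact leaves with linearly
independent classes. In both cases $H$ has rank $2$ by Lemma~\ref{l.H}, and so
$H=\Z^2$ by Lemma~\ref{l.rank}.
\end{proof}

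\section{Deformation along the leaves: proof of Proposition~\ref{p.slide}}
\label{s.slide}

We interpolate linearly on each leaf. For a smooth foliation one can use arc
length. For a $C^1$ foliation, arc length may fail to be $C^1$ in the transverse
direction, so we measure length with a smooth $1$-form.

\begin{lemma}\label{l.flow}
There is a $C^1$ flow $\phi\colon\R\times\R^2\to\R^2$, with non-vanishing velocity,
whose orbits are the leaves of $\tilde\cE$, and such that each integer translation
conjugates $\phi$ to itself or to its time reversal.
\end{lemma}

\begin{proof}
Let $v$ be a continuous unit vector field on $\R^2$ tangent to $\tilde\cE$. Each
integer translation sends $v$ to $\pm v$. Convolving $\langle v,\cdot\rangle$ with
a narrow kernel gives a smooth $1$-form $\omega$ with the same symmetries and with
$\frac12<\omega(v)<\frac32$. Let $\phi^s(p)$ be the point $q\in\tilde\cE_p$ such
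that the integral of $\omega$ from $p$ to $q$ along the leaf equals $s$. Only the
regularity of this flow needs a proof.

In a $C^1$ chart $(x,y)$ where the leaves are horizontal, write
$\omega=P\,dx+Q\,dy$ and $d\omega=R\,dx\wedge dy$. The functions $P,Q,R$ are
continuous and $P\neq0$. Put $\ell(x,y)=\int_0^xP(a,y)\,da$. Stokes' formula for
the smooth form $\omega$ on a $C^1$ rectangle gives
$$\ell(x,y)=\ell(x,0)+\int_0^y\Big(Q(x,b)-Q(0,b)-\int_0^xR(a,b)\,da\Big)\,db.$$
So both partial derivatives of $\ell$ are continuous, and $(\ell,y)$ is a $C^1$
chart. In it the flow reads $(\ell,y)\mapsto(\ell+s,y)$. Thus $\phi$ is $C^1$ for
small times, and then for all times by the group law.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.slide}]
Write $h(p)=\phi^{\tau(p)}(p)$. We check that $\tau$ is $C^1$. For $p$ near a given
point $p_0$, the points $p$ and $p'=\phi^{-\tau(p_0)}(h(p))$ lie on the same leaf
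and in one of the charts above. By Theorem~\ref{t.plane} they lie on the same
plaque, so $\tau(p)=\tau(p_0)+\ell(p')-\ell(p)$.

Define
$$f_t(p)=\phi^{t\tau(p)}(p),\qquad t\in[0,1].$$
This map is $C^1$ in $(t,p)$, with $f_0=\Id$ and $f_1=h$. An integer translation
which preserves the flow preserves $\tau$, and one which reverses the flow changes
$\tau$ into $-\tau$. In both cases it commutes with $f_t$.

It remains to see that $f_t$ is a diffeomorphism. The map $h$ preserves the
orientation of the plane, because it induces a map of $\T^2$ homotopic to the
identity. It preserves both sides of any leaf, since they are unions of leaves.
Hence it preserves the orientation of each leaf. In the time parameter of a leaf,
$h$ is therefore a diffeomorphism $b$ of $\R$ with $b'>0$, and $f_t$ is the
diffeomorphism $s\mapsto(1-t)s+t\,b(s)$. So $f_t$ is bijective. In foliated charts
its derivative is triangular. The diagonal entries are its derivative along the
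leaf and the derivative of a holonomy, and neither vanishes.
\end{proof}

This completes the proof of Theorems~\ref{t.main} and~\ref{t.classes}.

\section{Dehn twists and Anosov flows: proof of Theorem~\ref{t.Anosov}}
\label{s.Anosov}

We use the following result, which combines \cite[Theorem 7.5]{HHU} and
\cite[Theorem 7.1]{HPS}. If $f$ is partially hyperbolic and $\|Df^n|_{E^c}\|$ is
bounded uniformly in the point and in $n\in\Z$, then $f$ is robustly dynamically
coherent, and its center stable and center unstable foliations are plaque
expansive.

\begin{proof}[Proof of Theorem~\ref{t.Anosov}]
Let $T=\bigcup_iT_i$. Theorem~\ref{t.classes} gives a loop $\{\varphi_s\}$ of
diffeomorphisms of $T$, of class $u_i$ on $T_i$, such that
$\varphi_s(\cF^u_T)\pitchfork\cF^s_T$. This condition is $C^1$-open. After a
reparametrization and an approximation, we may assume that $\varphi_s(x)$ is smooth
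on $T\times\R$ and that $\varphi_s=\Id$ for $s\notin(\frac14,\frac34)$.

For $N>0$, the map $(x,s)\mapsto X_{Ns}(x)$ identifies $T\times\R$ with an open
invariant set $W$. Define $\Psi(x,s)=(\varphi_s(x),s)$ on $W$ and $\Psi=\Id$
elsewhere. This is a product of Dehn twists of the required form, supported in
$\Delta=T\times[0,1]$. Let $f=\Psi\circ X_N$.

Let $E^s\oplus\R X\oplus E^u$ be the Anosov splitting, and let $E^{cs},E^{cu}$ be
the weak bundles. In our coordinates, $E^{cs}$ and $E^{cu}$ are tangent to
$\cF^s_T\times\R$ and $\cF^u_T\times\R$, for every $N$. The lines $E^s$ and $E^u$
make angles $O(1/N)$ with the levels $T\times\{s\}$. So they converge uniformly, as
$N\to\infty$, to the tangent lines of $\cF^s_T$ and $\cF^u_T$ in these levels. We
can therefore fix $N$ such that
$$\Psi_*E^u\pitchfork E^{cs}\quad\text{and}\quad\Psi_*E^{cu}\pitchfork E^s
\quad\text{on }\Delta.$$
Then $E^s_f=E^s$, $E^c_f=E^{cs}\cap\Psi_*E^{cu}$ and $E^u_f=\Psi_*E^u$ form a
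continuous splitting over $\Delta$, equal to the Anosov splitting near
$\partial\Delta$. As $f$ increases $s$ by $1$, this splitting extends to $W$ by
$f$-invariance. Outside $W$ we keep the Anosov splitting.

Near $\Delta$, one has $f^n=X_{nN}$ and $f^{-n}=X_{-nN}\circ\Psi^{-1}$ for
$n\geq1$. The two transversalities are uniform on the compact set $\Delta$. Hence,
along each forward or backward orbit starting in $\Delta$, the growth of
$E^s_f,E^c_f,E^u_f$ agrees up to a uniform factor with that of $E^s,\R X,E^u$
along the corresponding orbit of the flow. This gives $C>1$ and $0<\lambda<1$ such
that, at every point and for every $n\geq0$,
$$\|Df^n|_{E^s_f}\|\leq C\lambda^n,\qquad
\|Df^{-n}|_{E^u_f}\|\leq C\lambda^n,\qquad
C^{-1}\leq\|Df^{\pm n}|_{E^c_f}\|\leq C.$$
These estimates characterize the three lines and pass to limits, so the splitting
is continuous. Thus $f$ is absolutely partially hyperbolic, and the result quoted
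above gives the other assertions.
\end{proof}

\end{document}
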